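\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\G}{\mathcal G}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf The Inverse Oscillatory Solutions of the Sixth Painlev\'e Equation:}\\[2mm]
{\Large\bf A Short Derivation of the Critical Behavior\\[1mm] and of the Connection Formulae}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:} Guzzetti found a three real parameter class of solutions of the sixth Painlev\'e equation whose reciprocals oscillate at a critical point. He expanded them in convergent series and related the integration constants to the monodromy data. We give a short proof of these results. The series comes from a quadratic recursion for $2\times2$ matrices, whose solution is bounded by a geometric sequence. The connection formulae come from one Wronskian of hypergeometric functions.

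\section{Introduction}

We consider the equation
\begin{multline*}
\frac{d^2y}{dx^2}=\frac12\left[\frac1y+\frac1{y-1}+\frac1{y-x}\right]\left(\frac{dy}{dx}\right)^2
-\left[\frac1x+\frac1{x-1}+\frac1{y-x}\right]\frac{dy}{dx}\\
+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\left[\alpha+\beta\frac{x}{y^2}+\gamma\frac{x-1}{(y-1)^2}+\delta\frac{x(x-1)}{(y-x)^2}\right].
\qquad\text{(PVI)}
\end{multline*}
Its solutions branch only at the critical points $x=0,1,\infty$. Each branch has a triple of monodromy matrices $M_0,M_x,M_1$, and its behavior at $x=0$ is governed by $\Tr(M_0M_x)=2\cos\pi\sigma$. Jimbo \cite{J} treated the strip $0\le\Re\sigma<1$. Guzzetti \cite{G} treated $\Re\sigma=1$, $\sigma\ne1$, which means $\Tr(M_0M_x)<-2$, and obtained
\begin{equation}\label{intro}
y(x)=\frac1{iA\sin\bigl(i(1-\sigma)\ln x+\phi\bigr)+B+\delta^*(x)},\qquad
\delta^*(x)=\sum_{n\ge1}x^n\!\!\sum_{|m|\le n+1}\!\!d_{nm}\,x^{m(1-\sigma)} .
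\end{equation}
This is Proposition 1 of \cite{G}. Propositions 6 and 7 of that paper give the connection formulae. We reprove all three.

\subsection{A Review of Earlier Proofs}

$\diamond$ The proof in \cite{G} has four ingredients. The leading term comes from an existence lemma of Sato, Miwa and Jimbo \cite{SMJ} for the Schlesinger equations, followed by the symmetry $y\mapsto x/y$. Convergence comes from the elliptic representation \cite{G02}, once the two forms of the leading term have been matched. The range of $m$ is read from a computation of the recursion for PVI. The connection formulae are transported from those of \cite{J}, as corrected by Boalch \cite{B}.

\smallskip\noindent
$\diamond$ The later work closest to ours is that of Shimomura \cite{Sh}. He expands solutions of the Schlesinger equations in convergent matrix series, deduces basic solutions of the table \cite{G12}, and studies the related inverse oscillatory ones. Tang and Xu \cite{TX} construct such series for other isomonodromy equations. Gontsov and Goryuchkina \cite{GG} give a general convergence criterion for series with imaginary exponents. It starts from a given formal solution and does not concern monodromy.

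\smallskip\noindent
$\diamond$ A different route glues two Fuchsian systems along an annulus and solves the resulting Riemann--Hilbert problem. See Vyugin \cite{V}, Its, Lisovyy and Prokhorov \cite{ILP}, and Gavrylenko and Lisovyy \cite{GL}.

\subsection{Results of the Paper}

The formulae below are Guzzetti's, and our contribution is the proof. It rests on three points.

\smallskip
{\bf 1)} We use a Lax pair whose exponent $s=1-\sigma$ is purely imaginary. At order $n$ of its recursion, every divisor has modulus at least $n$, and this cancels the number of terms. One induction then gives existence, convergence and the range of $m$.

\smallskip
{\bf 2)} In this pair $1/y$ is a quotient of two linear forms in the matrix entries, and the denominator tends to $s\ne0$. So the poles of $y$ play no part in the proof.

\smallskip
{\bf 3)} Only the off-diagonal entries of two hypergeometric monodromy matrices have to be computed. They are given by a formula without exceptional parameters. Hence the monodromy of (\ref{intro}) is obtained for all $\alpha,\beta,\gamma,\delta$, including the resonant values left out in \cite{G}.

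\smallskip
No integral equation, elliptic function, majorant equation or Riemann--Hilbert factorization is needed. Several ideas are borrowed. Solving for the matrices instead of $y$ goes back to \cite{SMJ,J,Sh}. The two hypergeometric limits and the trace computation of Section \ref{conn} are Jimbo's \cite{J}. The gauge transformation of Section \ref{gauge} is a Schlesinger transformation \cite{JM}, and it takes the place of the symmetry used in \cite{G}.

\smallskip
Section \ref{review} fixes the notation. Section \ref{crit} states the critical behavior at $x=0$, and Section \ref{proof} proves it. Section \ref{conn} solves the connection problem. The Appendix contains the hypergeometric computation.

\section{Review of the Isomonodromy Deformations}\label{review}

Let $\sigma_3=\diag(1,-1)$, and choose the exponents so that
\[
\theta_0^2=-2\beta,\qquad \theta_x^2=1-2\delta,\qquad\theta_1^2=2\gamma,\qquad(\theta_\infty-1)^2=2\alpha,\qquad\theta_\infty\ne0 .
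\]
Consider a compatible pair
\begin{equation}\label{JM}
\partial_\lambda\Psi=\left[\frac{A_0}{\lambda}+\frac{A_x}{\lambda-x}+\frac{A_1}{\lambda-1}\right]\Psi,\qquad
\partial_x\Psi=-\frac{A_x}{\lambda-x}\,\Psi ,
\end{equation}
where $A_j(x)$ has eigenvalues $\pm\theta_j/2$ and $A_0+A_x+A_1=-\theta_\infty\sigma_3/2$.

For $0<x<1$ take a base point $\lambda\in(x,1)$ and counterclockwise loops $\gamma_0,\gamma_x,\gamma_1$. The loops $\gamma_x$ and $\gamma_1$ reach their points along the real axis, and $\gamma_0$ passes above $x$. Equivalently, all three come straight from the upper half-plane. Along $\gamma_j$ we have $\Psi\mapsto\Psi M_j$, with $M_j$ independent of $x$. A circle around $0$ and $x$ has monodromy $M_xM_0$. Put
\[
p_j=\Tr M_j=2\cos\pi\theta_j,\qquad p_\infty=\Tr(M_1M_xM_0)=2\cos\pi\theta_\infty,\qquad p_{jk}=\Tr(M_jM_k).
\]
We use two standard facts. The second is needed only to recognize a branch from its monodromy.

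\medskip\noindent
{\bf (F1)} \cite[Appendix C]{JM}. {\it Suppose that the $(1,2)$ entry of the bracket in (\ref{JM}) is
\[
\frac{k(x)\,(\lambda-y(x))}{\lambda(\lambda-1)(\lambda-x)},\qquad k\not\equiv0,\quad y\not\equiv0,1,x .
\]
Then $y$ solves PVI. Every solution arises in this way, from a pair which is unique up to diagonal conjugation.}

\medskip\noindent
{\bf (F2)} \cite[Section 3]{G08}. {\it If none of $M_0,M_x,M_1,M_1M_xM_0$ equals $\pm I$, then the conjugacy class of the triple determines the branch $y(x)$.} This is a consequence of Liouville's theorem.

\section{Critical Behavior at $x=0$}\label{crit}

Let $\sigma=1+i\nu$ with $\nu\in{\bf R}\setminus\{0\}$, and put
\begin{equation}\label{AB}
s=1-\sigma,\qquad B=\frac{s^2+(\theta_\infty-1)^2-\theta_1^2}{2s^2},\qquad A^2=\frac{(\theta_\infty-1)^2}{s^2}-B^2 .
\end{equation}

\begin{prop}[Inverse sine-type oscillatory behaviors]\label{main}
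Let $c_+,c_-\in{\bf C}$ satisfy $4c_+c_-=-A^2$. Suppose that $u_0=c_+x^s+B+c_-x^{-s}$ is not the constant $0$ or $1$. Then PVI has a solution with
\begin{equation}\label{series}
\frac1{y(x)}=u_0+\sum_{n\ge1}x^n\sum_{m=-n-1}^{n+1}d_{nm}\,x^{ms},\qquad p_{0x}=2\cos\pi\sigma<-2 .
\end{equation}
For some $\epsilon>0$ the series converges absolutely and locally uniformly in the domain $|x|\,e^{|\nu\arg x|}<\epsilon$ of the universal covering of ${\bf C}\setminus\{0\}$.

The $d_{nm}$ are polynomials in $c_\pm$ and the $\theta$'s, with coefficients rational in $\sigma$. If $c_+\ne0$, they are determined by substitution into PVI, and they are rational in $\sigma,c_+,\alpha,\beta,\gamma,\delta$.
\end{prop}

\noindent
{\bf Remark:} The choice $c_\pm=\mp\frac A2e^{\mp i\phi}$ gives $u_0=iA\sin(is\ln x+\phi)+B$. This is (\ref{intro}), with $\delta^*(x)=O(x)$ in every sector. The two excluded constants correspond to the singular solutions $y\equiv\infty$ and $y\equiv1$.

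\section{Proof of Proposition \ref{main}}\label{proof}

Write $D=x\partial_x$. For traceless $2\times2$ matrices $K$, $P(x)$, $Q(x)$, with $K$ constant, consider
\begin{equation}\label{pair}
\lambda\partial_\lambda\Phi=U\Phi,\quad D\Phi=V\Phi,\qquad
U=K+\frac{\lambda Q}{\lambda-x}+\frac{\lambda P}{\lambda-1},\quad V=-K-\frac{\lambda Q}{\lambda-x}.
\end{equation}
The compatibility condition $DU-\lambda\partial_\lambda V=[V,U]$ reads
\[
\frac{DQ}{\lambda-x}+\frac{DP}{\lambda-1}=\frac1{\lambda-1}\Bigl[P,\,K+\frac{\lambda Q}{\lambda-x}\Bigr].
\]
Taking residues at $\lambda=x$ and $\lambda=\infty$, we see that it is equivalent to
\begin{equation}\label{schl}
DQ=\frac{x}{1-x}\,[Q,P],\qquad D(P+Q)=[P,K+Q].
\end{equation}

\subsection{The Full Expansion}

Put $z=x^s$, $\Lambda=s\sigma_3/2$ and $\vartheta=\theta_0+1$. For $x>0$ the matrix $x^\Lambda$ is unitary. Define
\[
Q_0=\frac1{4s}\begin{pmatrix}s^2+\theta_x^2-\vartheta^2&\theta_x^2-(s+\vartheta)^2\\ (s-\vartheta)^2-\theta_x^2&\vartheta^2-s^2-\theta_x^2\end{pmatrix},\qquad
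\hat P=s\begin{pmatrix}\frac{B-1}2&-c_-\\ c_+&\frac{1-B}2\end{pmatrix},
\]
\[
K=\Lambda-Q_0,\qquad P_0=x^{-\Lambda}\hat Px^{\Lambda}.
\]
Summing columns shows that the row $\xi=(1,1)$ satisfies $\xi K=\frac\vartheta2\,\xi$. By (\ref{AB}) and $4c_+c_-=-A^2$, the eigenvalues of $Q_0$, $\hat P$ and $\Lambda+\hat P$ are $\pm\theta_x/2$, $\pm\theta_1/2$ and $\pm(\theta_\infty-1)/2$.

For a Laurent polynomial $X(z)$, scalar or matrix, let $\deg X$ be the largest $|m|$ such that $z^m$ occurs. Let $\|X\|$ be the sum of the moduli of all coefficients of all entries. This norm is submultiplicative.

\begin{lemma}\label{rec}
System (\ref{schl}) has a solution $Q=\sum_{n\ge0}x^nQ_n(z)$, $P=\sum_{n\ge0}x^nP_n(z)$ with the above leading terms. Here $Q_n,P_n$ are traceless Laurent polynomials, and for some constants $h,\rho$
\[
\deg Q_n\le n,\qquad\deg P_n\le n+1,\qquad\|Q_n\|,\ \|P_n\|\le h\rho^n .
\]
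\end{lemma}

\begin{proof}
Order $0$ holds because $DQ_0=0$ and $DP_0=[P_0,\Lambda]$. With $D_n=n+sz\partial_z$, order $n\ge1$ is
\[
D_nQ_n=W_n:=\sum_{j+k<n}[Q_j,P_k],\qquad (D_n+\ad\Lambda)P_n=\sum_{j=1}^n[P_{n-j},Q_j]-W_n .
\]
Both operators on the left multiply each monomial in each entry by a number $n+ls$, $l\in{\bf Z}$. Since $s$ is imaginary, $|n+ls|\ge n$. So the equations determine $Q_n$ and then $P_n$. Tracelessness and the degree bounds follow by induction, because $\deg[Q_j,P_k]\le j+k+1$.

Take $h=\max(1,\|Q_0\|,\|P_0\|)$ and $\rho=16h^2$. We claim that $\|Q_n\|\le\rho^n/4$ and $\|P_n\|\le h\rho^n$ for $n\ge1$. If this holds below $n$, then
\[
\|W_n\|\le2h^2\sum_{l<n}(l+1)\rho^l\le4h^2n\rho^{n-1}=\frac n4\,\rho^n .
\]
Dividing by $n$ gives $\|Q_n\|\le\rho^n/4$, and then $\|P_n\|\le2h\rho^n/4+\rho^n/4\le h\rho^n$.

Since $|z^{\pm1}|\le e^{|\nu\arg x|}$, both series converge for $|x|e^{|\nu\arg x|}<1/\rho$.
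\end{proof}

Let $\br X=\xi X\binom{1}{-1}$. Then $\br K=0$, $\br{Q_0}=\br\Lambda=s$ and $\br{P_0+Q_0}=su_0$. We define $y$ as the zero of
\begin{equation}\label{y}
\frac{\br U}{\lambda}=\frac{\br Q}{\lambda-x}+\frac{\br P}{\lambda-1},\qquad\text{that is,}\qquad
\frac1y=\frac{\br{P+Q}}{\br{Q+xP}} .
\end{equation}
The denominator is $s+\sum_{n\ge1}x^n\br{Q_n+P_{n-1}}$, and its $n$-th coefficient has degree at most $n$. For small $|x|e^{|\nu\arg x|}$ the geometric series expands its reciprocal in an absolutely convergent series with the same degree bound. The numerator has degree at most $n+1$ at order $n$. The product is therefore a convergent series of the form (\ref{series}). We have divided only by $s$ and by numbers $n+ls$, so the $d_{nm}$ are polynomials of the stated kind.

\subsection{A Gauge Transformation}\label{gauge}

We now show that $y$ solves PVI, and we compute $p_{0x}$. Put $R=K+P+Q$. By (\ref{schl}),
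\[
DQ=\Bigl[Q,\frac{xP}{1-x}\Bigr],\qquad DP=\Bigl[P,K+\frac Q{1-x}\Bigr],\qquad DR=[R,K+Q].
\]
So $Q,P,R$ have constant eigenvalues. Letting $x\to0^+$, we find that they are $\pm\theta_x/2$, $\pm\theta_1/2$ and $\pm(\theta_\infty-1)/2$. The hypothesis on $u_0$ gives $\br R=\br{P+Q}\not\equiv0$ and $y\not\equiv0,1,x$.

If a row $\eta(x)$ solves $D\eta=\eta(K+Q)$, then so does $\eta R$. Hence we can choose such an $\eta\ne0$ with $\eta R=\frac{\theta_\infty-1}2\eta$. Let $S$ be the matrix with rows $\xi,\eta$. Since $\br R\not\equiv0$, the row $\xi$ is not an eigenvector of $R$ for all $x$, so $\det S\not\equiv0$. We work near a point $x>0$ where $\det S\neq0$.

The matrix $S\Phi$ satisfies a pair with coefficients $SUS^{-1}$ and $(SV+DS)S^{-1}$. By the choice of $\xi$, their $(1,2)$ entries vanish at $\lambda=0$. By the choice of $\eta$, their $(2,1)$ entries vanish at $\lambda=\infty$. Now pass to
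\[
\tilde\Psi=\lambda^{-\sigma_3/2}S\Phi .
\]
This divides the $(1,2)$ entries by $\lambda$, multiplies the $(2,1)$ entries by $\lambda$, and subtracts $\sigma_3/2$ from the first coefficient. So the new coefficients $\tilde U,\tilde V$ are still regular at $0$ and $\infty$, and they have the following properties.
\begin{itemize}
\item[--] $\tilde U(0)$ is upper triangular with diagonal $\theta_0\sigma_3/2$.
\item[--] $\tilde U(\infty)$ and $\tilde V(\infty)$ are lower triangular, the former with diagonal $-\theta_\infty\sigma_3/2$.
\item[--] The residues $\tilde A_x,\tilde A_1$ of $\tilde U/\lambda$ at $x,1$ are conjugate to $Q,P$, and $\tilde V=\tilde V(\infty)-x\tilde A_x/(\lambda-x)$.
\end{itemize}
Let $G(x)$ be a lower triangular solution of $DG=-G\tilde V(\infty)$ such that $G\tilde U(\infty)G^{-1}$ is diagonal at one point. It exists because $\theta_\infty\ne0$. Then $\Psi=G\tilde\Psi$ satisfies (\ref{JM}). Indeed, compatibility at $\lambda=\infty$ says that $G\tilde U(\infty)G^{-1}=A_0+A_x+A_1$ is constant.

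The second column of $S^{-1}$ is proportional to $\binom1{-1}$, and $G$ only rescales the $(1,2)$ entry. So the $(1,2)$ entry in (\ref{JM}) is $\br U/\lambda^2$ times a nonzero function of $x$. By (\ref{y}) and (F1), $y$ solves PVI. The factor $\lambda^{-\sigma_3/2}$ changes sign along $\gamma_0$ only, and so
\begin{equation}\label{sign}
\text{the monodromy matrices of $\Phi$ are }-M_0,\ M_x,\ M_1 .
\end{equation}
On the circle $|\lambda|=\sqrt x$ we have $U=\Lambda+O(\sqrt x)$ as $x\to0^+$. The trace of the monodromy along this circle does not depend on $x$, so it equals $\Tr e^{2\pi i\Lambda}$. Thus $p_{0x}=-2\cos\pi s=2\cos\pi\sigma$.

\subsection{Substitution into PVI}

It remains to prove the last sentence of the proposition. For $u=1/y$, PVI takes the form
\[
2u(u-1)D^2u-(2u-1)(Du)^2-2\alpha(u-1)^2+2\gamma u^2=\frac{x\,\mathcal E}{(1-x)^2(1-xu)},
\]
where $\mathcal E$ is a polynomial in $x,u,Du,\alpha,\beta,\gamma,\delta$. The linearization of the left side at $u_0$ sends $x^nz^m$ to
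\[
2c_+^2\bigl(n+(m-1)s\bigr)^2x^nz^{m+2}+\text{lower powers of }z .
\]
For $c_+\ne0$ and $n\ge1$ this leading coefficient is nonzero. So order $x^n$ of the equation determines $d_{n,n+1},d_{n,n},\dots$ one after another. They are rational in $s,c_+,\alpha,\beta,\gamma,\delta$, because $B$ and $c_-=-A^2/4c_+$ are. \qed

\section{Behaviors at $x=1,\infty$. Connection Problem}\label{conn}

\subsection{Monodromy Data and Integration Constants}

With the product taken over the four choices of signs, put
\[
\Pi(t;\kappa,\kappa')=\prod_{\pm,\pm}\Gamma\Bigl(1+\frac{t\pm\kappa\pm\kappa'}2\Bigr),\qquad
\G(s)=\frac{4\pi^2\,\Gamma(1+s)^4}{\Pi(s-1;\theta_0,\theta_x)\,\Pi(s;\theta_1,\theta_\infty-1)} .
\]
The function $\G$ is entire in the $\theta$'s. Put also $\omega=p_0p_1+p_xp_\infty$, $\omega'=p_0p_\infty+p_xp_1$, and
\begin{equation}\label{T}
T_\pm=\frac{\pm2i\sin\pi\sigma\,\bigl(e^{\mp i\pi\sigma}p_{x1}+p_{01}\bigr)+e^{\mp i\pi\sigma}\omega-\omega'}{4\sin^2\pi\sigma}.
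\end{equation}

\begin{prop}\label{param}
{\rm(i)} For all values of the $\theta$'s, the solution (\ref{series}) has $T_\pm=c_\pm\G(\pm s)$. Equivalently,
\begin{equation}\label{direct}
\begin{aligned}
p_{x1}&=\frac{\omega'-\omega\cos\pi\sigma}{2\sin^2\pi\sigma}+c_+\G(s)+c_-\G(-s),\\
p_{01}&=\frac{\omega-\omega'\cos\pi\sigma}{2\sin^2\pi\sigma}-e^{i\pi\sigma}c_+\G(s)-e^{-i\pi\sigma}c_-\G(-s).
\end{aligned}
\end{equation}
{\rm(ii)} Let $M_0,M_x,M_1\in SL_2({\bf C})$ have traces $p_0,p_x,p_1,p_\infty$ as in Section \ref{review}, and let $p_{0x}=2\cos\pi\sigma<-2$ with $\Re\sigma=1$. Assume that
\begin{equation}\label{gen}
\sigma\pm\theta_0\pm\theta_x\notin2{\bf Z},\qquad\sigma\pm\theta_1\pm\theta_\infty\notin2{\bf Z}.
\end{equation}
Then exactly one branch has this monodromy. It is (\ref{series}) with $c_\pm=T_\pm/\G(\pm s)$.
\end{prop}

\noindent
{\bf Remark:} The constants of \cite{G} are $r=-sc_+$ and $\mathcal U=-T_+\sin^2\pi\sigma$. So (ii) reads
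\[
r=\frac{(1-\sigma)\,\mathcal U}{\G(1-\sigma)\sin^2\pi\sigma},\qquad\phi=i\ln\frac{2r}{(1-\sigma)A}.
\]
This $r$ is the function $\mathcal R$ of \cite[Proposition 6]{G}. To see it, apply $\Gamma(1+w)\sin\pi w=\pi w/\Gamma(1-w)$ to $\sin\pi\sigma$ and to the four sines in the factor $\mathcal V$ of $\mathcal R$. Formula (\ref{direct}) is \cite[Proposition 7]{G} with the coefficients simplified. Condition (\ref{gen}) is among the assumptions under which $\mathcal R$ is derived in \cite{G}. The factor $2$ in $\phi$ agrees with Section 3 of \cite{G}; it is missing from Proposition 6 there.

\medskip
The proof uses the two hypergeometric systems
\begin{equation}\label{hyp}
F_{\rm out}'=\Bigl[\frac\Lambda t+\frac{\hat P}{t-1}\Bigr]F_{\rm out},\qquad
F_{\rm in}'=\Bigl[-\frac\Lambda t+\frac{Q_0}{t-1}\Bigr]F_{\rm in},
\end{equation}
with the solutions $F_{\rm out}=(I+O(t))\,t^\Lambda$ and $F_{\rm in}=(I+O(t))\,t^{-\Lambda}$ on $0<t<1$. Since $t^\Lambda$ is unitary, they are singled out by $t^{-\Lambda}F_{\rm out}\to I$ and $t^{\Lambda}F_{\rm in}\to I$ as $t\to0^+$.

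\begin{lemma}\label{limit}
One can normalize $\Phi$ so that $M_xM_0=\diag(e^{-i\pi\sigma},e^{i\pi\sigma})$, and so that $M_1$ and $M_x$ are the monodromy matrices of $F_{\rm out}$ and $F_{\rm in}$ around $t=1$.
\end{lemma}

\begin{proof}
Use the coordinates $a=\lambda$, $b=x/\lambda$ on a small square $0<a,b\le b_0$. By (\ref{pair}), $Y=b^\Lambda\Phi$ satisfies
\[
\partial_aY=b^\Lambda\frac P{a-1}\,b^{-\Lambda}\,Y,\qquad
\partial_bY=b^\Lambda\,\frac1b\Bigl(Q_0-\frac Q{1-b}\Bigr)b^{-\Lambda}\,Y .
\]
Both coefficients are bounded, because $P=O(1)$ and $Q=Q_0+O(ab)$. So $Y^{\pm1}$ are bounded and Lipschitz, and they extend continuously to the closed square. Multiply $\Phi$ on the right by a constant matrix so that $Y(0,0)=I$.

Let $x\to0^+$ with $a$ fixed. Then $x^\Lambda\Phi=a^\Lambda Y\to a^\Lambda Y(a,0)$. The equation for $x^\Lambda\Phi$ in the variable $a$ tends to the first system (\ref{hyp}), locally uniformly in ${\bf C}\setminus\{0,1\}$. So $x^\Lambda\Phi$ converges to $F_{\rm out}(a)$ along every fixed path.

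Now let $x\to0^+$ with $b$ fixed. Then $\Phi\to b^{-\Lambda}Y(0,b)$, and the equation for $\Phi$ in the variable $b$ tends to the second system (\ref{hyp}). So $\Phi$ converges to $F_{\rm in}(b)$ along every fixed path.

The monodromy of $\Phi$ does not depend on $x$, and it can be computed in these limits. The loop $\gamma_1$ goes around $a=1$, and $\gamma_x$ goes around $b=1$. Finally, (\ref{sign}) and the circle $|a|=b_0$ give $-M_xM_0=e^{2\pi i\Lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{param}]
$\diamond$ First take any triple with the given traces and with $M_xM_0=E=\diag(q,q^{-1})$, where $q=e^{-i\pi\sigma}$. Write $X=M_x$, $Z=M_1$ and $d=q-q^{-1}$. The traces of $X$, $X^{-1}E$, $Z$ and $ZE$ determine the diagonals of $X$ and $Z$. In particular
\[
d\,X_{22}=p_0-q^{-1}p_x,\qquad d\,Z_{22}=qp_1-p_\infty .
\]
Since $M_0=(p_x-X)E$, we have
\[
qp_{x1}+p_{01}-p_xp_\infty=\Tr\bigl(X(q-E)Z\bigr)=d\,(X_{12}Z_{21}+X_{22}Z_{22}).
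\]
Therefore $d^2X_{12}Z_{21}=d\,(qp_{x1}+p_{01})-q\omega+\omega'$. Exchanging the two indices inverts $q$. Comparing with (\ref{T}), we obtain
\begin{equation}\label{TT}
T_+=X_{12}Z_{21},\qquad T_-=X_{21}Z_{12}.
\end{equation}

$\diamond$ For the solution (\ref{series}), apply Lemma \ref{gauss} of the Appendix to both systems (\ref{hyp}), with $-s$ in place of $s$ in the second. Using the identity
\[
4\,\Pi(\pm s;\theta_x,\vartheta)=\bigl[(\vartheta\pm s)^2-\theta_x^2\bigr]\,\Pi(\pm s-1;\theta_0,\theta_x),
\]
we get
\[
X_{12}=-\frac{2\pi i\,\Gamma(1+s)^2}{s\,\Pi(s-1;\theta_0,\theta_x)},\qquad
Z_{21}=\frac{2\pi i\,sc_+\Gamma(1+s)^2}{\Pi(s;\theta_1,\theta_\infty-1)} .
\]
The entries $X_{21}$ and $Z_{12}$ are the same expressions with $-s,c_-$ in place of $s,c_+$. By (\ref{TT}), $T_\pm=c_\pm\G(\pm s)$. Solving (\ref{T}) for $p_{x1}$ and $p_{01}$ gives (\ref{direct}). This proves (i).

$\diamond$ In (ii) we may conjugate the triple so that $M_xM_0=E$. The products $X_{12}X_{21}$ and $Z_{12}Z_{21}$ are fixed by the diagonals and by $\det=1$. So $T_+T_-$ depends only on $\sigma$ and the $\theta$'s, and (i) shows that
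\[
T_+T_-=-\tfrac14A^2\,\G(s)\G(-s).
\]
Condition (\ref{gen}) gives $\G(\pm s)\ne0$. It also gives $A\neq0$, since $A$ vanishes only at $s=\pm\theta_1\pm(\theta_\infty-1)$. Hence the numbers $c_\pm=T_\pm/\G(\pm s)$ satisfy the hypotheses of Proposition \ref{main}.

The corresponding solution has the given $T_\pm$. All off-diagonal entries of $X$ and $Z$ are nonzero, so $T_\pm$ determine the triple up to diagonal conjugation. For the same reason none of $M_0,M_x,M_1,M_1E$ is $\pm I$, and (F2) gives uniqueness.
\end{proof}

\subsection{Critical Behaviors at $x=1,\infty$}

Denote the solution of Proposition \ref{param}(ii) by $\mathcal Y(x;\theta_0,\theta_x,\theta_1,\theta_\infty;p_{0x},p_{x1},p_{01})$.

\begin{prop}\label{other}
Let $y(x)$ be a branch on $0<x<1$ with traces $p_{0x},p_{x1},p_{01}$. In each formula below, assume (\ref{gen}) for the arguments of $\mathcal Y$. If $p_{x1}<-2$, then near $x=1$
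\[
y(x)=1-\mathcal Y\bigl(1-x;\ \theta_1,\theta_x,\theta_0,\theta_\infty;\ p_{x1},\ p_{0x},\ p_0p_1+p_xp_\infty-p_{01}-p_{0x}p_{x1}\bigr).
\]
If $p_{01}<-2$, and $y$ is continued to $x>1$ through $\Im x<0$, then near $x=\infty$
\[
y(x)=x\,\mathcal Y\bigl(1/x;\ \theta_0,\theta_1,\theta_x,\theta_\infty;\ p_{01},\ p_{x1},\ p_0p_x+p_1p_\infty-p_{0x}-p_{01}p_{x1}\bigr).
\]
\end{prop}

\begin{proof}
The substitution $(\lambda,x)\mapsto(1-\lambda,1-x)$ preserves the form of (\ref{JM}). It exchanges $A_0$ with $A_1$ and replaces $y$ by $1-y$. The new loops come from the old lower half-plane, so the new triple is $(M_1,\,M_x,\,M_xM_0M_x^{-1})$.

The substitution $(\lambda,x)\mapsto(\lambda/x,1/x)$, together with $\Psi\mapsto x^{\theta_\infty\sigma_3/2}\Psi$, also preserves the form of (\ref{JM}). It exchanges the roles of $A_x$ and $A_1$ and replaces $y$ by $y/x$. When $x$ passes below $1$, the loops $\gamma_0$ and $\gamma_1$ are undisturbed, and the product of the three matrices is unchanged. So the new triple is $(M_0,\,M_1,\,M_1M_xM_1^{-1})$.

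The new traces are the ones displayed, by the following identity in $SL_2({\bf C})$:
\[
\Tr(XYZY^{-1})=\Tr X\Tr Z+\Tr Y\Tr(XYZ)-\Tr(XZ)-\Tr(XY)\Tr(YZ).
\]
Now apply Proposition \ref{param}(ii).
\end{proof}

These are the behaviors at $x=1,\infty$ of \cite[Proposition 6]{G}. Each of them holds whatever the type of behavior at the other two points. To connect two critical points, one computes the traces at the first by (\ref{direct}) and inserts them in Proposition \ref{other}.

\section{Appendix: The Hypergeometric System}

The following is a form of Gauss's connection formula.

\begin{lemma}\label{gauss}
Let $s\notin{\bf Z}$ and $\Lambda=s\sigma_3/2$. Let $N$ and $\Lambda+N$ have eigenvalues $\pm\kappa/2$ and $\pm\kappa'/2$. Let $F=(I+O(t))\,t^\Lambda$ solve $F'=[\Lambda/t+N/(t-1)]F$ on $0<t<1$, and let $M$ be its counterclockwise monodromy around $t=1$. Then
\[
M_{12}=2\pi i\,N_{12}\,\frac{\Gamma(1-s)^2}{\Pi(-s;\kappa,\kappa')},\qquad
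M_{21}=2\pi i\,N_{21}\,\frac{\Gamma(1+s)^2}{\Pi(s;\kappa,\kappa')} .
\]
\end{lemma}

\begin{proof}
Exchanging the two indices changes the sign of $s$, so it is enough to compute $M_{12}$. Both sides are continuous in $N$, so we may assume $N_{12}\ne0$ and $\kappa\notin{\bf Z}$. The entries $F_{11},F_{12}$ solve
\[
f''+\frac{f'}{t-1}=\left[\frac{s}{2t^2(t-1)}+\frac{s^2}{4t^2}+\frac{\kappa^2}{4(t-1)^2}+\frac{\kappa'^2-\kappa^2-s^2}{4t(t-1)}\right]f .
\]
The exponents are $s/2$ and $1-s/2$ at $0$, $\pm\kappa/2$ at $1$, and $\pm\kappa'/2$ at $\infty$. The first Frobenius coefficient of $F_{12}$ is $N_{12}/(s-1)$, so
\[
F_{12}=\frac{N_{12}}{s-1}\,t^{1-s/2}(1-t)^{\kappa/2}\,{}_2F_1\Bigl(1+\frac{\kappa-s+\kappa'}2,\,1+\frac{\kappa-s-\kappa'}2;\,2-s;\,t\Bigr).
\]
By Gauss's formula \cite[15.3.6]{AS}, $F_{12}=f_++f_-$, where $f_\pm=k_\pm(1-t)^{\pm\kappa/2}\bigl(1+O(1-t)\bigr)$ are local solutions at $t=1$ and
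\[
k_\pm=-\frac{N_{12}\,\Gamma(1-s)\,\Gamma(\mp\kappa)}{\Gamma\bigl(1-\frac{s\pm\kappa+\kappa'}2\bigr)\,\Gamma\bigl(1-\frac{s\pm\kappa-\kappa'}2\bigr)} .
\]
Continuation around $t=1$ gives
\[
e^{i\pi\kappa}f_++e^{-i\pi\kappa}f_-=M_{12}F_{11}+M_{22}F_{12}.
\]
Take the Wronskian $W(f,g)=fg'-f'g$ of each side with $F_{12}$. Since $\det F=1$, we have $W(F_{11},F_{12})=N_{12}/(t-1)$. Also $W(f_+,f_-)=-\kappa k_+k_-/(t-1)$. Hence
\[
M_{12}N_{12}=-2i\,\kappa\sin(\pi\kappa)\,k_+k_- ,
\]
and $\kappa\sin(\pi\kappa)\,\Gamma(\kappa)\Gamma(-\kappa)=-\pi$ completes the proof.
\end{proof}

\end{document}
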